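\documentclass[11pt]{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{geometry}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theo}{Theorem}[section]
\newtheorem{prop}[theo]{Proposition}
\newtheorem{lemma}[theo]{Lemma}
\newtheorem{coro}[theo]{Corollary}
\theoremstyle{definition}
\newtheorem{de}[theo]{Definition}
\theoremstyle{remark}
\newtheorem{re}[theo]{Remark}

\newcommand\Mod{\hbox{-}\mathrm{Mod}}
\newcommand\End{\mathrm{End}}
\newcommand\FSk{\mathcal{F}_{G,k}}
\newcommand\D{\mathcal{D}}
\newcommand\NV{\mathrm{NV}}

\title{A short proof of the evaluation equivalence\\ for non-vanishing groups.}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $G$ be a finite group. Rognerud proved that evaluation at $G$ identifies the biset functors on the subquotients of $G$ with the modules over the double Burnside algebra exactly when it kills no simple functor. We give a short and self-contained proof, based on the fact that every non-zero functor contains a simple one. It needs no description of the simple functors, no factorization of identity bisets and no Morita theory. Rognerud's generating relation becomes a corollary. We also shorten the proof of his theorem on self-injective double Burnside algebras.
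\end{abstract}
\par\noindent
{\it\footnotesize A.M.S. subject classification: 19A22, 20C99, 16G10, 18E10.}

\section{Introduction}
Fix a field $k$ and a finite group $G$. The finite $G$-$G$-bisets span a finite dimensional algebra $kB(G,G)$, the double Burnside algebra, which acts on the value at $G$ of every biset functor. Serge Bouc, Radu Stancu and Jacques Th\'evenaz used this action in \cite{bst1} to study the simple $kB(G,G)$-modules. The obstacle is that a simple functor can be zero at $G$ without being zero at all the subquotients of $G$, and it is hard to predict when this happens \cite{bst2}.

Baptiste Rognerud calls $G$ \emph{non-vanishing} when this obstacle is absent. The main result of \cite{rognerud}, Theorem 4.8 there, says that these are precisely the groups for which evaluation at $G$ is an \emph{equivalence of categories} between the biset functors over $G$ and the $kB(G,G)$-modules.

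His proof has two stages. The first uses the construction of the simple functors as quotients $L_{H,V}/J_{H,V}$, and an explicit formula for $J_{H,V}$, to write the identity of each subquotient of $G$ as a sum of morphisms factoring through $G$. This is the \emph{generating relation}. The second stage comes in two versions. One splits the representable functors and applies Morita's Theorem. The other uses the chosen sums to build an inverse of the counit. The closest later result we know is due to Bouc and Nadia Romero \cite[Theorem 4.1]{green}, and concerns modules over a Green biset functor evaluated at the trivial group. It also has two stages: the representable functors are split by an induction involving essential algebras, and the counit is then studied on projective modules before arbitrary ones.

In Section \ref{sec_ev} we prove the theorem without the first stage and without constructing an inverse. The kernel and the cokernel of the counit are zero at $G$. If one of them were non-zero, it would contain a simple functor, and this functor would be zero at $G$. That is the whole argument, and the existence of the simple subfunctor is a dimension count.

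We do not claim a new categorical principle. The observation on the kernel and the cokernel is classical in the theory of quotient categories and recollements; see \cite{gabriel}, \cite{fp} and \cite[Proposition 2.6]{psaroudakis}. A recollement is even recorded after the theorem in \cite[Proposition 4.12]{rognerud}, though it plays no part in the proof there. Our point is that this one observation suffices, with none of the surrounding theory. We verify it directly, and Section \ref{sec_ev} relies only on the definitions of Section \ref{sec_review}.

The last two sections are complements. In Section \ref{sec_gen} we recover the generating relation from the theorem. In Section \ref{sec_inj} we reprove the final theorem of \cite{rognerud}, that a self-injective double Burnside algebra is semi-simple, without the standard filtrations of Peter Webb \cite{webb} used in the original argument.

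\tableofcontents

\section{Review on biset functors}\label{sec_review}
We use the notation of \cite{rognerud}; a general reference is \cite{bouc}.

For finite groups $K$ and $H$, let $kB(K,H)$ be the Grothendieck group of finite $K$-$H$-bisets, tensored with $k$. The transitive bisets form a basis, indexed by the conjugacy classes of subgroups of $K\times H$. In particular this space is \emph{finite dimensional}. The biset category has the finite groups as objects and $kB(K,H)$ as space of morphisms from $H$ to $K$. Composition is induced by the product $V\times_K U$ of bisets, and we write it by juxtaposition. Isomorphic groups are isomorphic objects.

Let $\Sigma(G)$ be the full subcategory of the groups isomorphic to a subquotient of $G$. It has \emph{finitely many} isomorphism classes of objects. We denote by $\FSk$ the category of $k$-linear functors from $\Sigma(G)$ to $k$-vector spaces, of any dimension. Kernels and cokernels in $\FSk$ are computed group by group. A functor is \emph{simple} if it is non-zero and has no subfunctor other than $0$ and itself.

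For $F\in\FSk$, $u\in kB(K,H)$ and $x\in F(H)$, we write $ux$ for $F(u)(x)$. Throughout, we put
\[A=kB(G,G).\]
The space $F(G)$ is a left $A$-module, and $F\mapsto F(G)$ is the evaluation functor $ev_G:\FSk\to A\Mod$.

\begin{de}[Definition 4.1 of \cite{rognerud}]
We say that $G$ is \emph{non-vanishing} over $k$, or an $\NV_k$-group, when $S(G)\neq0$ for every simple functor $S\in\FSk$.
\end{de}

\section{Evaluation at a non-vanishing group}\label{sec_ev}

\begin{lemma}\label{socle}
Every non-zero functor $F\in\FSk$ has a simple subfunctor.
\end{lemma}
\begin{proof}
Call \emph{size} of a functor the sum of the dimensions of its values at a finite set of representatives of the objects of $\Sigma(G)$. Choose $H$ and $0\neq x\in F(H)$. Then $K\mapsto kB(K,H)x$ is a non-zero subfunctor of $F$ of finite size. A non-zero subfunctor of $F$ of least size is simple.
\end{proof}

\begin{theo}[Rognerud]\label{main}
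For a finite group $G$ and a field $k$, the following are equivalent.
\begin{enumerate}
\item $G$ is an $\NV_k$-group.
\item $ev_G:\FSk\to kB(G,G)\Mod$ is an equivalence of categories.
\end{enumerate}
\end{theo}
\begin{proof}
An equivalence sends non-zero objects to non-zero objects, so $2$ implies $1$.

Assume $1$. For an $A$-module $V$, let $L_V=kB(-,G)\otimes_AV\in\FSk$. Then $L_V(G)=A\otimes_AV\cong V$, naturally in $V$. For $F\in\FSk$, define $\epsilon_F:L_{F(G)}\to F$ at a group $H$ by
\[kB(H,G)\otimes_AF(G)\longrightarrow F(H),\qquad u\otimes x\longmapsto ux.\]
This is well defined and natural in $H$ because $v(ux)=(vu)x$, and it is natural in $F$ because morphisms of functors commute with the action of bisets.

At $H=G$ this map is the canonical isomorphism $A\otimes_AF(G)\cong F(G)$. So the kernel and the cokernel of $\epsilon_F$ vanish at $G$, and so do all their subfunctors. By $1$, none of these subfunctors is simple. By Lemma \ref{socle}, the kernel and the cokernel are zero. Hence $\epsilon_F$ is an isomorphism, and $V\mapsto L_V$ is a quasi-inverse of $ev_G$.
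\end{proof}

\begin{re}
It is pointed out in \cite[Remark 4.9]{rognerud} that the theorem has analogues for other categories. The proof above gives them uniformly. Let $R$ be a commutative ring, $\D$ an essentially small $R$-linear category and $G$ an object of $\D$. Then evaluation at $G$, from $R$-linear functors $\D\to R\Mod$ to $\End_\D(G)$-modules, is an equivalence if and only if it kills no simple functor.

One only has to replace ``subfunctor'' by ``subquotient'' in Lemma \ref{socle} and in the proof of the theorem. The lemma then follows from the usual argument with Zorn's Lemma. Given $0\neq x\in F(H)$, take a subfunctor $M$ maximal subject to $x\notin M(H)$. Every non-zero subfunctor of $F/M$ contains the class of $x$, so this class generates a simple functor.
\end{re}

\section{Recovering the generating relation}\label{sec_gen}
The intrinsic description of non-vanishing groups, which is the first stage of the original proof, can now be read off from the surjectivity of $\epsilon$.

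\begin{coro}[Proposition 4.6 of \cite{rognerud}]
The following are equivalent.
\begin{enumerate}
\item $G$ is an $\NV_k$-group.
\item For every $H\in\Sigma(G)$, there are finitely many $u_i\in kB(H,G)$ and $w_i\in kB(G,H)$ with $id_H=\sum_iu_iw_i$.
\end{enumerate}
\end{coro}
\begin{proof}
Assume $1$ and take $F=kB(-,H)$. Since $\epsilon_F$ is surjective, $id_H\in F(H)$ is the image of some $\sum_iu_i\otimes w_i$. This is $2$. Conversely, assume $2$ and let $F(G)=0$. Every $x\in F(H)$ satisfies $x=\sum_iu_i(w_ix)=0$. So $F=0$, and $F$ is not simple.
\end{proof}

\section{Self-injective double Burnside algebras}\label{sec_inj}
This section is independent of the previous two, and $G$ is any finite group. As in \cite{rognerud}, we test self-injectivity on the Burnside module $P=kB(G,1)$, and we use the following result, in which $\phi$ is Euler's function.

\begin{theo}[Bouc, Proposition 6.1.7 of \cite{bouc}]\label{bouc_ss}
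If $G$ is cyclic and $\phi(|G|)\neq0$ in $k$, then $kB(G,G)$ is semi-simple.
\end{theo}

Put $Q=kB(1,G)$. The spaces $P$ and $Q$ have bases $(G/K)$ and $(L\backslash G)$, where $K$ and $L$ run through the subgroups of $G$ up to conjugacy. Let $i\in P$ and $d\in Q$ be the one-point bisets. Then $di=1$ in $kB(1,1)=k$, so $p=(pd)i$ for all $p\in P$.

\begin{lemma}\label{inj_simple}
If $A$ is self-injective, then the $A$-module $P$ is simple.
\end{lemma}
\begin{proof}
Over a finite dimensional self-injective algebra, every simple module embeds in the regular module. Applying this to a simple quotient of $P$, we get a homomorphism $f:P\to A$ with simple image. Put $q=df(i)\in Q$. Then $f(p)=f((pd)i)=pq$ for all $p\in P$, and so $q\neq0$.

The composition map $P\otimes_kQ\to A$ sends the basis elements $G/K\otimes L\backslash G$ to the pairwise distinct basis elements $(G\times G)/(K\times L)$, so it is injective. Hence $f$ is injective, and $P$ is simple.
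\end{proof}

The next proof uses the pairing by double cosets, which comes from Bouc's study of the Burnside functor \cite{bouc}, and Smith's evaluation of the determinant of greatest common divisors \cite{smith}. We give the details of both.

\begin{lemma}\label{simple_cyclic}
If $P$ is simple, then $G$ is cyclic and $\phi(|G|)\neq0$ in $k$.
\end{lemma}
\begin{proof}
The submodule $\{p\in P\ ;\ Qp=0\}$ does not contain $i$, so it is zero. Thus the composition $Q\times P\to k$ is a non-degenerate pairing. Its matrix is the square integer matrix $M=\big(|L\backslash G/K|\big)_{L,K}$. So $\det M$ is non-zero in $k$, and therefore in $\mathbb{Z}$.

Let $\pi_K(g)$ be the number of fixed points of $g$ on $G/K$. Counting the orbits of $G$ on $G/L\times G/K$ gives
\[|L\backslash G/K|=\frac1{|G|}\sum_{g\in G}\pi_L(g)\pi_K(g).\]
So $M$ is the Gram matrix of the functions $\pi_K$, which are therefore linearly independent over $\mathbb{Q}$. But $\pi_K(g)$ depends only on the conjugacy class of the subgroup $\langle g\rangle$. Hence $G$ has no more conjugacy classes of subgroups than of cyclic subgroups. So $G$ is cyclic, say of order $n$.

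If $L$ and $K$ have indices $a$ and $b$, then
\[|L\backslash G/K|=\gcd(a,b)=\sum_{c\mid a,\ c\mid b}\phi(c).\]
Thus $M=Z^{t}\,\mathrm{diag}\big(\phi(c)\big)_{c\mid n}\,Z$, where $Z$ is the unitriangular matrix of the divisibility relation on the divisors of $n$. It follows that $\det M=\prod_{c\mid n}\phi(c)$, so $\phi(n)\neq0$ in $k$.
\end{proof}

\begin{theo}[Theorem 8.2 of \cite{rognerud}]
For a finite group $G$ and a field $k$, the following are equivalent.
\begin{enumerate}
\item $kB(G,G)$ is self-injective.
\item $kB(G,G)$ is semi-simple.
\end{enumerate}
\end{theo}
\begin{proof}
A semi-simple algebra is self-injective. The converse follows from Lemma \ref{inj_simple}, Lemma \ref{simple_cyclic} and Theorem \ref{bouc_ss}.
\end{proof}

\end{document}
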